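\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\lie{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\db{\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{Strict stability of steady and expanding K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We show that the weighted Lichnerowicz operator of any complete expanding gradient K\"ahler-Ricci soliton of complex dimension $m$ is bounded below by $\min\{1,\frac12\inf(f+m)\}$, where $f$ is the normalised potential. For every $m\geq2$ and every value of $\inf f$, this bound is optimal. Non-trivial expanders can fail to be strictly stable, but not when the Killing field $J\nabla f$ has periodic flow. For steady solitons with proper potential and small Ricci curvature at infinity, strict stability is equivalent to the vanishing of $H^2_c(M;\RR)$.
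\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2m},g,J)$ be a complete, connected K\"ahler manifold and $f$ a smooth real function on it. We call $(M,g,\nabla f)$ a \textit{gradient K\"ahler-Ricci soliton} when
\begin{equation*}
\Ric(g)-\nabla^2f+\frac{\varepsilon}{2}g=0.
\end{equation*}
It is \textit{steady} if $\varepsilon=0$, \textit{expanding} if $\varepsilon=1$, and \textit{non-trivial} if $f$ is not constant. The field $X=\nabla f$ is real holomorphic and $JX$ is Killing. On an expander we normalise $f$ by $|\nabla f|^2+R=f$, where $R$ is the scalar curvature. On a steady soliton, $C:=|\nabla f|^2+R$ is constant.

Put $\Delta_f=\Delta+\nabla_X$, $d\mu_f=e^fd\mu_g$ and $L^2_f=L^2(d\mu_f)$. The linearisation of the gauged Ricci flow at the soliton is governed by the \textit{weighted Lichnerowicz operator} $L_f=-\Delta_f-2\Rm\ast$. Following Deruelle \cite{Der}, we use this notion of stability.

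\begin{defn}
Set
\begin{equation*}
Q_f(h):=\int_M\left(|\nabla h|^2-2\langle\Rm\ast h,h\rangle\right)d\mu_f,\qquad \lambda_1:=\inf_h\frac{Q_f(h)}{\|h\|^2_{L^2_f}},
\end{equation*}
where $h$ ranges over non-zero, smooth, compactly supported symmetric $2$-tensors. The soliton is linearly stable if $\lambda_1\geq0$, and strictly stable if $\lambda_1>0$.
\end{defn}

\begin{mtheorem}\label{thm; A}
Let $(M^{2m},g,\nabla f)$ be a complete expanding gradient K\"ahler-Ricci soliton.
\begin{enumerate}[(i)]
\item We have $\lambda_1\geq\min\left\{1,\frac12\inf_M(f+m)\right\}$.
\item If the soliton is non-trivial and the flow of $JX$ has period $P$, then $\lambda_1\geq\min\left\{\frac18,\frac{2\pi}{P}\right\}$.
\end{enumerate}
\end{mtheorem}

Naff and Ozuch \cite{NO} proved that steady and expanding gradient K\"ahler-Ricci solitons are linearly stable in real dimension four, and Lavoyer and Thompson \cite{LT} extended this to all dimensions. For expanders, the argument of \cite{LT} gives
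\begin{equation}\label{eq; LT}
\lambda_1\geq\min\left\{1,\tfrac12\inf\nolimits_M(R+m)\right\}.
\end{equation}
They show that the right-hand side is positive if the curvature is bounded and either $f$ is proper, or $R\to0$ at infinity, or $R\geq0$. As far as we know, these are the strongest earlier results.

Since $f\geq R$, part (i) implies \eqref{eq; LT}, and it can be better by a factor of two; see Subsection \ref{sub; products}. If $f$ attains its minimum at a point, then $\frac12\inf(f+m)$ is the sum of the weights of $X$ at that point. So for an asymptotically conical expander, the bound depends only on the holomorphic vector field and not on the cone metric. Part (ii) applies even when $\inf(R+m)=0$, for instance to solitons with a cusp, where \eqref{eq; LT} gives no gap.

One may ask whether the factor $\frac12$ can be improved, and whether every non-trivial expander is strictly stable. The answer to both questions is no.

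\begin{mtheorem}\label{thm; B}
Let $m\geq2$. Both bounds in Theorem \ref{thm; A} are optimal in complex dimension $m$.
\begin{enumerate}[(i)]
\item For each $\nu\geq0$, the infimum of $\lambda_1$ over all complete non-trivial expanding gradient K\"ahler-Ricci solitons with $\inf(f+m)=\nu$ equals $\min\{1,\nu/2\}$. For $\nu=0$ it is attained by a soliton of bounded curvature, which is therefore not strictly stable. For $m=2$ and $0<\nu<2$, it is approached by asymptotically conical solitons on $\CC^2$.
\item For each $P>0$, equality holds in Theorem \ref{thm; A}(ii) for some soliton.
\end{enumerate}
\end{mtheorem}

In the steady case, \cite{NO,LT} give only $\lambda_1\geq0$, the obstacle being the $J$-invariant tensors. Deruelle \cite{Der} had proved strict stability for steady solitons with nonnegative curvature operator, under decay conditions on the curvature. We show that, for a large class of K\"ahler solitons, strict stability is a topological property. Below, $L_f$ denotes the Friedrichs extension in $L^2_f$.

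\begin{mtheorem}\label{thm; C}
Let $(M,g,\nabla f)$ be a complete, non-compact steady gradient K\"ahler-Ricci soliton. Assume that $f\to+\infty$ at infinity and that $\Ric\leq\kappa g$ outside a compact set, where $0\leq\kappa<C/4$. Then the essential spectrum of $L_f$ lies in $\left[\frac{(C-4\kappa)^2}{4C},\infty\right)$, and
\begin{equation*}
\ker L_f\cong H^2_c(M;\RR).
\end{equation*}
In particular, the soliton is strictly stable if and only if $H^2_c(M;\RR)=0$.
\end{mtheorem}

Some hypothesis at infinity is needed. The product of the cigar with $\CC$ has $H^2_c=0$, but cutting off $e^{-f}g_{\rm cigar}$ shows that $\lambda_1=0$. We do not know whether the bound on $\Ric$ can be dropped when $f$ is proper.

\begin{mcor}\label{cor; D}
\leavevmode
\begin{enumerate}[(i)]
\item For the steady solitons of Conlon and Deruelle \cite{CDs} on crepant resolutions of Calabi-Yau cones, $\dim\ker L_f$ is the number of irreducible exceptional divisors. They are strictly stable exactly when the resolution is small.
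\item A complete, non-compact steady gradient K\"ahler-Ricci soliton with $m\geq2$, $\Ric>0$ and $R\to0$ at infinity is strictly stable. If its curvature is bounded, it is dynamically stable in the sense of \cite{Der}.
\end{enumerate}
\end{mcor}
\begin{proof}
(i) By \cite[Theorem A]{CDs}, the curvature of these solitons decays, $|X|^2\to C>0$, and $X$ is a positive multiple of the radial field of the cone. Hence $f\to\infty$ and Theorem \ref{thm; C} applies. The resolution is homotopy equivalent to its exceptional set $E$, so $H^2_c(M)\cong H_{2m-2}(E)$. The divisors in $E$ form a basis of this space.

(ii) At a maximum point of $R$, we have $2\Ric(\nabla f)=-\nabla R=0$, so $\nabla f=0$. Thus $f$ is strictly convex with a critical point. It follows that $f\to\infty$ and that $M$ is diffeomorphic to $\RR^{2m}$. Since $|\Ric|\leq R\to0$, Theorem \ref{thm; C} applies. Finally, \cite[Theorem 1.2]{Der} states that a strictly stable steady soliton with $\Ric\geq0$, $R\to0$ and bounded curvature is dynamically stable.
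\end{proof}

\subsection{Outline of the paper}
Section \ref{sec; prelim} contains two pointwise estimates for the potential of an expander, valid without curvature assumptions. In Section \ref{sec; tensors}, we start from the Weitzenb\"ock formulae of \cite{LT} and write $L_f$ on $J$-anti-invariant tensors as $2D^2+i\lie_{JX}$, where $D$ is a weighted Dolbeault operator. This gives a family of lower bounds indexed by a function of $f$, one of which is the estimate of \cite{LT}. Theorems \ref{thm; A} and \ref{thm; C} are proved in Section \ref{sec; stability}.

Section \ref{sec; optimal} proves Theorem \ref{thm; B}. The main step is to construct expanders on $\CC^2$ that collapse to the product of a surface expander with a hyperbolic collar. The limit carries a holomorphic tensor with no counterpart on $\CC^2$. This forces $D^2$ to have small non-zero spectrum, which we transfer to symmetric $2$-tensors.

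\section{Preliminaries}\label{sec; prelim}

\subsection{Notation and conventions}
Our curvature conventions are those of \cite{LT}; in particular $(\Rm\ast h)_{ij}=R_{iklj}h^{kl}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2_f$, and $c$ for positive constants. Complex indices refer to a unitary frame, and repeated indices are summed. We set
\begin{equation*}
V:=X^{1,0},\qquad w:=\Delta f+|\nabla f|^2,
\end{equation*}
so that $|V|^2=\frac12|\nabla f|^2$ and $\lie_Xd\mu_f=w\,d\mu_f$.

Let $S$ be a compactly supported tensor and $\beta\in\RR$. Expanding $\|\nabla S+\beta\,df\otimes S\|^2\geq0$ gives the Hardy inequality (compare \cite{MW})
\begin{equation}\label{eq; hardy}
\|\nabla S\|^2\geq\int_M\left(\beta w-\beta^2|\nabla f|^2\right)|S|^2d\mu_f.
\end{equation}
If $L_fh=\lambda h$ pointwise and $\psi$ is real with compact support, integration by parts gives
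\begin{equation}\label{eq; cutoff}
Q_f(\psi h)=\lambda\|\psi h\|^2+\int_M|\nabla\psi|^2|h|^2d\mu_f.
\end{equation}

\subsection{Steady and expanding gradient Ricci solitons}
On a complete steady or expanding soliton, $\Delta f=R+m\varepsilon\geq0$; see \cite{Zha} and \cite[Theorem 3]{PRS}. In the steady case, therefore, $w=C\geq|\nabla f|^2$. In the expanding case, $w=f+m\geq|\nabla f|^2$, and Bochner's formula gives the second of the identities
\begin{equation}\label{eq; identities}
\Delta_fw=w,\qquad\Delta_f|\nabla f|^2=|\nabla f|^2+2|\nabla^2f|^2.
\end{equation}
By the strong maximum principle, $w>0$ on a non-trivial expander. Since $\nabla^2f$ commutes with $J$,
\begin{equation}\label{eq; double}
|\nabla^2f|^2\geq2|\nabla^2f(e)|^2\quad\text{for every unit vector }e.
\end{equation}

The case $\beta=1$ of part (i) below extends an argument given in \cite{LT} for proper $f$. Part (ii) is a gradient estimate of Cheng--Yau type.

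\begin{lemma}\label{lem; potential}
On a complete expanding gradient K\"ahler-Ricci soliton, with $\nu:=\inf_Mw$, we have:
\begin{enumerate}[(i)]
\item $w-\beta|\nabla f|^2\geq\min\{\nu,1/\beta\}$ for every $\beta\in(0,1]$;
\item $|\nabla f|^2\leq\frac12w^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the distance from a point. Since $\Ric-\nabla^2f=-\frac12g$, the comparison theorem of \cite{WW} gives $\Delta_fr\leq c+r/2$ for $r\geq1$, in the barrier sense. So $\rho=\log(1+r^2)$ satisfies $|\nabla\rho|\leq1$ and $\Delta_f\rho\leq c$. Given a smooth function $v$ that is bounded below, minimise $v+\rho/j$, using Calabi's trick on the cut locus. This yields points $x_j$ with
\begin{equation}\label{eq; OY}
v(x_j)\to\inf v,\qquad|\nabla v|(x_j)\to0,\qquad\liminf\Delta_fv(x_j)\geq0.
\end{equation}

(i) Take $v=w-\beta|\nabla f|^2\geq0$. By \eqref{eq; identities},
\begin{equation*}
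\nabla v=\nabla f-2\beta\nabla^2f(\nabla f),\qquad\Delta_fv=v-2\beta|\nabla^2f|^2.
\end{equation*}
If $|\nabla f|(x_j)\to0$ along a subsequence, then $\inf v\geq\nu$. Otherwise $|\nabla f|(x_j)\geq c$, and for $e=\nabla f/|\nabla f|$ the first equation gives $|\nabla^2f(e)|(x_j)\to1/(2\beta)$. The second equation and \eqref{eq; double} then give $\inf v\geq4\beta\,(2\beta)^{-2}=1/\beta$.

(ii) For $\delta>0$, the function $F=|\nabla f|^2/(w+\delta)^2$ is bounded. Where $F>0$, \eqref{eq; identities} and \eqref{eq; double} give
\begin{equation*}
\Delta_f\log F=1+\frac{2|\nabla^2f|^2}{|\nabla f|^2}-\frac{4|\nabla^2f(\nabla f)|^2}{|\nabla f|^4}-\frac{2w}{w+\delta}+2F\geq2F-1.
\end{equation*}
Applying \eqref{eq; OY} to $-F$ shows that $\sup F\leq\frac12$. Now let $\delta\to0$.
\end{proof}

\section{Symmetric 2-tensors on gradient K\"ahler-Ricci solitons}\label{sec; tensors}

Write $h=h_I+h_A$, where $h_I(J\cdot,J\cdot)=h_I$ and $h_A(J\cdot,J\cdot)=-h_A$. This splitting is orthogonal, parallel and preserved by $\Rm\ast$, so we may treat the two parts separately.

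\subsection{The $J$-invariant subspace}
Let $\delta_f$ be the adjoint of $d$ in $L^2_f$, and put $\cD=d\delta_f+\delta_fd$. The map $h_I\mapsto\alpha=h_I(J\cdot,\cdot)$ identifies $J$-invariant tensors with real $(1,1)$-forms, isometrically up to a constant. The following formula is taken from \cite[Section 3.1]{LT}; see also \cite{HM,NO}.

\begin{prop}\label{prop; invariant}
On $2$-forms, $\cD$ preserves types. On $(1,1)$-forms, $\cD+\varepsilon$ corresponds to $L_f$. On forms of type $(2,0)+(0,2)$, it equals $-\Delta_f$.
\end{prop}
\begin{proof}
We have $\cD=d\delta+\delta d-\lie_X$ and $\lie_X\alpha=\nabla_X\alpha+\nabla^2f\cdot\alpha+\alpha\cdot\nabla^2f$. The usual Weitzenb\"ock formula and the soliton equation therefore give $\cD+\varepsilon=-\Delta_f-\mathcal R$, where $\mathcal R$ is the curvature operator on $2$-forms, normalised as in \cite{LT}. On a K\"ahler manifold, $\mathcal R$ annihilates forms of type $(2,0)+(0,2)$. By the Bianchi identity, it corresponds to $2\Rm\ast$ on $(1,1)$-forms.
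\end{proof}

In particular,
\begin{equation}\label{eq; invariant}
Q_f(h_I)\geq\varepsilon\|h_I\|^2.
\end{equation}

\subsection{The $J$-anti-invariant subspace}
We have $h_A=H+\bar H$ for a symmetric section $H=(H_{\bar j\bar k})$ of $\Lambda^{0,1}\otimes\Lambda^{0,1}$, and $H$ has the same Rayleigh quotient as $h_A$. We shall also need sections that are not symmetric. On these, $L_f$ and $Q_f$ are defined by the same formulae, with
\begin{equation*}
(\Rm\ast H)_{\bar j\bar k}=-R_{i\bar jp\bar k}H_{\bar i\bar p}.
\end{equation*}
By the K\"ahler symmetries, $\Rm\ast$ takes symmetric values and annihilates skew tensors. Hence, if $H_s$ and $H_a$ are the symmetric and skew parts of $H$,
\begin{equation}\label{eq; split}
Q_f(H)=Q_f(H_s)+\|\nabla H_a\|^2.
\end{equation}

Raising the second index, we regard $H$ as a $(0,1)$-form with values in $T^{1,0}M$. On $T^{1,0}M$-valued forms, the adjoint of $\db$ in $L^2_f$ is $\db^*_f=\db^*-\iota$, where $\iota$ is contraction with $\bar V$. Define
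\begin{equation*}
D:=\db+\db^*_f,\qquad T:=i\lie_{JX}=\lie_{\bar V}-\lie_V.
\end{equation*}
The next formula recasts \cite[Section 3.2]{LT}, which builds on \cite{Koi,DWW,HM}. A similar splitting into a Dolbeault Laplacian and a weight underlies Witten's holomorphic Morse inequalities \cite{Wit}.

\begin{prop}\label{prop; anti}
For every section $H$ of $\Lambda^{0,1}\otimes T^{1,0}M$, we have $L_fH=2D^2H+TH$.
\end{prop}
\begin{proof}
Let $\Box=\db\db^*+\db^*\db$. Then $(\Box H)_{\bar j\bar k}=-\nabla_i\nabla_{\bar i}H_{\bar j\bar k}+[\nabla_i,\nabla_{\bar j}]H_{\bar i\bar k}$, and commuting derivatives gives
\begin{equation*}
2(\Box H)_{\bar j\bar k}=(-\Delta H-2\Rm\ast H)_{\bar j\bar k}+\Ric_{p\bar j}H_{\bar p\bar k}-\Ric_{p\bar k}H_{\bar j\bar p}.
\end{equation*}
The Lie derivatives of the vector-valued form $H$ are
\begin{equation}\label{eq; lie}
(\lie_{\bar V}H)_{\bar j\bar k}=\nabla_{\bar V}H_{\bar j\bar k}+f_{p\bar j}H_{\bar p\bar k},\qquad(\lie_VH)_{\bar j\bar k}=\nabla_VH_{\bar j\bar k}-f_{p\bar k}H_{\bar j\bar p}.
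\end{equation}
Since $\Ric-\nabla^2f$ is a multiple of $g$, we obtain $L_f=2\Box-\lie_V-\lie_{\bar V}$. Finally, $\db\iota+\iota\db=\lie_{\bar V}$, so $D^2=\Box-\lie_{\bar V}$.
\end{proof}

\begin{lemma}\label{lem; multiplier}
Let $\beta=\beta(f)$ be smooth with $\beta'\leq0$. If $H$ is symmetric and compactly supported, then
\begin{equation*}
Q_f(H)\geq\int_M\left(\beta w+(\beta'-\beta^2)|\nabla f|^2\right)|H|^2d\mu_f+\re\big((1-2\beta)TH,H\big).
\end{equation*}
\end{lemma}
\begin{proof}
The pointwise adjoint of $\iota$ is $\db f\wedge$, and $|\db f\wedge H|^2+|\iota H|^2=\frac12|\nabla f|^2|H|^2$. Using $\db\iota+\iota\db=\lie_{\bar V}$, we find
\begin{equation*}
\begin{split}
0&\leq2\|\db H+\beta\,\db f\wedge H\|^2+2\|\db^*_fH+\beta\,\iota H\|^2\\
&=2\|DH\|^2+4\re(\beta\lie_{\bar V}H,H)+\int_M\left(4\beta'|\iota H|^2+\beta^2|\nabla f|^2|H|^2\right)d\mu_f.
\end{split}
\end{equation*}
Because $H$ is symmetric, \eqref{eq; lie} gives $2\re\langle\lie_XH,H\rangle=X|H|^2$. Since $2\lie_{\bar V}=\lie_X+T$, it follows that
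\begin{equation*}
4\re(\beta\lie_{\bar V}H,H)=2\re(\beta TH,H)-\int_M\left(\beta w+\beta'|\nabla f|^2\right)|H|^2d\mu_f.
\end{equation*}
Discard the non-positive term $4\beta'|\iota H|^2$ and use $Q_f(H)=2\|DH\|^2+(TH,H)$.
\end{proof}

For $\beta=\frac12$, the last term vanishes and we recover the estimate of \cite{LT},
\begin{equation}\label{eq; half}
Q_f(h_A)\geq\frac12\int_M\left(w-\tfrac12|\nabla f|^2\right)|h_A|^2d\mu_f.
\end{equation}

We also record how $D$ acts in top degree. If $\zeta$ is a $T^{1,0}M$-valued $(0,m)$-form, then $\eta:=e^f\bar\zeta$, with the vector index lowered, is a section of the holomorphic bundle $\Lambda^{1,0}\otimes K_M$. Since $D\zeta=\db^*_f\zeta$, the formula for $\db^*_f$ gives
\begin{equation}\label{eq; dual}
|\zeta|=e^{-f}|\eta|,\qquad|D\zeta|=e^{-f}|\db\eta|.
\end{equation}
Moreover, for $\mu\in\RR$ we have $T\zeta=\mu\zeta$ if and only if $\lie_{JX}\eta=i\mu\eta$.

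\section{Strict stability}\label{sec; stability}

\subsection{The expanding case}

\begin{proof}[Proof of Theorem \ref{thm; A}]
By \eqref{eq; invariant}, only the anti-invariant part needs attention. Part (i) follows from \eqref{eq; half} and Lemma \ref{lem; potential}(i) with $\beta=\frac12$.

For part (ii), the flow of $JX$ is a circle action preserving $g$, $J$ and $f$. Expand a compactly supported symmetric $H$ in Fourier modes. The modes are smooth, symmetric, compactly supported, and orthogonal both in $L^2_f$ and for $Q_f$. So we may assume that $TH=\mu H$ with $\mu\in\frac{2\pi}{P}\mathbb Z$. We apply Lemma \ref{lem; multiplier} in three ways.

If $\mu>0$, the choice $\beta=0$ gives $Q_f(H)\geq\mu\|H\|^2$. If $\mu<0$, the choice $\beta=1$ gives $Q_f(H)\geq|\mu|\|H\|^2$, because $w\geq|\nabla f|^2$. If $\mu=0$, take $\beta=1/(2w)$, which is allowed since $w>0$. Lemma \ref{lem; potential}(ii) then gives
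\begin{equation*}
Q_f(H)\geq\int_M\left(\frac12-\frac34\,\frac{|\nabla f|^2}{w^2}\right)|H|^2d\mu_f\geq\frac18\|H\|^2.\qedhere
\end{equation*}
\end{proof}

\subsection{The steady case}
Up to conjugation, $\cD$ is a Witten Laplacian. Its kernel has been computed topologically in other non-compact settings, notably by Dai and Yan \cite{DY} under bounded geometry. Here we argue directly with the flow of $X$.

\begin{proof}[Proof of Theorem \ref{thm; C}]
We have $w=C\geq|\nabla f|^2$. By \eqref{eq; half}, $L_f\geq C/4$ on anti-invariant tensors. By Proposition \ref{prop; invariant} and \eqref{eq; hardy} with $\beta=\frac12$, we also have $\cD\geq C/4$ on forms of type $(2,0)+(0,2)$. It therefore suffices to prove the two assertions for $\cD$ on all real $2$-forms. As $g$ is complete, $\cD$ is essentially self-adjoint \cite{Che}, and forms in its kernel are closed and $\delta_f$-closed.

Choose $a$ so large that $\Ric\leq\kappa g$ on $U=\{f>a\}$. The complement of $U$ is compact. If a $2$-form $\alpha$ has compact support in $U$, then
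\begin{equation*}
(\lie_X\alpha,\alpha)\leq\int_M\left(\tfrac12X|\alpha|^2+2\kappa|\alpha|^2\right)d\mu_f=-\left(\tfrac C2-2\kappa\right)\|\alpha\|^2.
\end{equation*}
On the other hand, Cartan's formula and $|\iota_X\alpha|^2+|df\wedge\alpha|^2\leq C|\alpha|^2$ give
\begin{equation*}
|(\lie_X\alpha,\alpha)|=|(\iota_X\alpha,\delta_f\alpha)+(d\alpha,df\wedge\alpha)|\leq\sqrt C\,\|\alpha\|\,(\cD\alpha,\alpha)^{1/2}.
\end{equation*}
Hence $(\cD\alpha,\alpha)\geq\frac{(C-4\kappa)^2}{4C}\|\alpha\|^2$. The essential spectrum is unchanged by removing a compact set \cite{Bar}, so the first assertion follows.

Consequently $\mathcal H:=\ker\cD$ is finite-dimensional and $\cD$ is invertible on $\mathcal H^\perp$. Let $\Pi$ be the orthogonal projection onto $\mathcal H$. Every smooth closed $\alpha\in L^2_f$ can then be written as $\alpha=\Pi\alpha+d\gamma$ with $\gamma\in L^2_f$ smooth. By de Rham's theorem, $H^2_c(M;\RR)$ may be computed with compactly supported currents. Since $\mathcal H$ consists of smooth $\delta_f$-closed forms, $\Pi$ induces a map $H^2_c(M;\RR)\to\mathcal H$. We show that it is bijective.

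The flow $\phi_s$ of the bounded field $X$ maps $U$ into itself for $s\geq0$. On $U$, it satisfies $\phi_s^*g\leq e^{2\kappa s}g$ and $\phi_s^*d\mu_f=e^{Cs}d\mu_f$. So, for any $k$-form $\gamma$,
\begin{equation*}
\|\phi_s^*\gamma\|_{L^2_f(U)}\leq e^{(k\kappa-C/2)s}\|\gamma\|_{L^2_f(U)},
\end{equation*}
and the exponent is negative for $k\leq2$. If $\gamma\in L^2_f(U)$ is smooth and closed of degree $1$ or $2$, then
\begin{equation*}
I\gamma:=-\int_0^\infty\phi_s^*(\iota_X\gamma)\,ds
\end{equation*}
converges in $L^2_f(U)$, and Cartan's formula gives $dI\gamma=\gamma$ weakly on $U$. Let $\chi$ be a smooth function supported in $U$ and equal to $1$ outside a compact set.

Given $\alpha\in\mathcal H$, the current $\alpha-d(\chi I\alpha)$ is closed and compactly supported. Both $\chi I\alpha$ and its differential lie in $L^2_f$, so $\Pi d(\chi I\alpha)=0$ by completeness. This proves surjectivity.

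Conversely, let $\alpha$ be smooth, closed and compactly supported, with $\Pi\alpha=0$. Increasing $a$, we may assume that $\alpha=0$ on $U$. Write $\alpha=d\gamma$ with $\gamma\in L^2_f$. Then $\gamma$ is closed on $U$, and $\gamma-d(\chi I\gamma)$ is a compactly supported primitive of $\alpha$. This proves injectivity.
\end{proof}

\section{Optimality}\label{sec; optimal}

We now prove Theorem \ref{thm; B}. In view of Theorem \ref{thm; A}, only upper bounds for $\lambda_1$ are needed. Fix a closed Riemann surface $\Sigma$ with $\Ric=-\frac12g$. Taking the product with $\Sigma$ does not change $w$, the period of $JX$, or the Rayleigh quotient of a pulled-back tensor. So it is enough to find examples of complex dimension at most two.

\subsection{Expanding surfaces}
The following surfaces appear in the classifications of Bernstein--Mettler \cite{BM} and Ramos \cite{Ram}. For $k>0$ and $j\in\{0,1\}$, let $\Theta(\tau)$ solve
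\begin{equation*}
\Theta'+k\Theta=j+\tau/2,\qquad\Theta(0)=0.
\end{equation*}
Then $\Theta>0$ for $\tau>0$, and $\Theta=\tau/(2k)+O(1)$ as $\tau\to\infty$. Let $\tau:\RR\to(0,\infty)$ solve $\tau'=\Theta(\tau)$, and put $p(t)=2(\log\Theta(\tau)+k\tau-jt)$. Then $p'=\tau$ and $p''=\Theta(\tau)$. After translating $\tau$ in $t$, we have
\begin{equation}\label{eq; ode}
\log p''+kp'-\tfrac12p=jt,\qquad p(t)\sim e^{t/2k}\quad\text{as }t\to+\infty.
\end{equation}
Write $z=e^\xi$ with $\xi=t/2+i\theta$. By \eqref{eq; ode}, the form $i\partial\db p$ defines an expander with
\begin{equation*}
g=\frac{d\tau^2}{2\Theta}+2\Theta\,d\theta^2,\qquad JX=k\partial_\theta,\qquad w=k\tau+2kj,\qquad R=(2kj-1)e^{-k\tau}.
\end{equation*}

If $j=1$, then $\Theta'(0)=1$, so $p$ is a smooth function of $e^t=|z|^2$ with positive derivative at $0$. We obtain a complete expander $S_k$ on $\CC$ with $\inf w=2k$. In this case $p$ is bounded below.

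If $j=0$, then $\Theta\sim\tau^2/4$ near $0$. As $t\to-\infty$, we have $\tau\to0$, $\Theta\sim4/t^2$ and $p\sim-4\log|t|$. We obtain a complete expander $Z_k$ on $\CC^*$ with a cusp, and $\inf w=0$.

\subsection{Product examples}\label{sub; products}
\emph{The case $\nu\geq2$.} On $S_{\nu/2}$, let $\omega$ be the K\"ahler form. Then $e^{-f}\omega$ is closed, $\delta_f$-closed and in $L^2_f$. By Proposition \ref{prop; invariant} and \eqref{eq; cutoff}, $\lambda_1\leq1$, as required. Note that $S_{\nu/2}\times\Sigma$ has $\lambda_1=1$ and $\inf(R+m)=1$, so there \eqref{eq; LT} gives only $\frac12$.

\smallskip
\emph{The case $\nu=0$.} On the universal cover of $Z_k$, where $\theta\in\RR$, consider the holomorphic tensor $\eta=e^{s\xi}d\xi^2$ with $s>0$. By \eqref{eq; dual} and Proposition \ref{prop; anti}, the corresponding $H$ satisfies $L_fH=ksH$. We have
\begin{equation*}
|H|^2d\mu_f=c\,e^{st-k\tau}\Theta^{-1}dt\,d\theta,\qquad|\nabla\psi|^2=\Theta^{-1}\left(2\psi_t^2+\tfrac12\psi_\theta^2\right).
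\end{equation*}
The functions $e^{st-k\tau}\Theta^{-1}$ and $e^{st-k\tau}\Theta^{-2}$ are integrable in $t$. Let $\chi\in C^\infty_c(\RR)$ equal $1$ near $0$, and take $\psi=\chi(t/N)\chi(\theta/N)$ in \eqref{eq; cutoff}. Letting $N\to\infty$ gives $\lambda_1\leq ks$. As $s$ is arbitrary, $\lambda_1=0$. This soliton is complete and non-trivial, with $-1<R<0$.

\smallskip
\emph{Proof of Theorem \ref{thm; B}(ii).} Take $Z_k\times\Sigma$ with $k=2\pi/P$. For $s=1$, the tensor $H$ above descends to $Z_k$, and the cut-off $\psi=\chi(t/N)$ gives $\lambda_1\leq k$. Next, a non-zero holomorphic quadratic differential on $\Sigma$ gives a tensor $h$ with $L_fh=0$. By \eqref{eq; cutoff}, the Rayleigh quotient of $\psi(t)h$ is
\begin{equation*}
\frac{2\int(\psi')^2e^{k\tau}dt}{\int\psi^2\,\Theta\,e^{k\tau}dt}.
\end{equation*}
For $\psi(t)=\psi_0(t/N)$ with $\psi_0\in C^\infty_c(-\infty,0)$, this tends to $\frac12\int(\psi_0')^2\big/\int t^{-2}\psi_0^2$ as $N\to\infty$. The sharp constant in Hardy's inequality on the half-line is $\frac14$, so $\lambda_1\leq\frac18$. \qed

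\subsection{Collapsing expanders on $\CC^2$}
It remains to treat $\nu=2b$ with $0<b<1$. Let $(x,y)$ be the coordinates of $\CC^2$, and for $L\geq1$ set
\begin{equation*}
\Phi_L=\left(|xy|^2+e^{-2L}(|x|^4+|y|^4)\right)^{1/2b},\qquad V=\tfrac b2(x\partial_x+y\partial_y).
\end{equation*}
The expression in brackets is the pull-back of a Hermitian norm under the Veronese map. Hence $i\partial\db\Phi_L$ defines a K\"ahler cone metric $g_0$, with radius function $r=(2\Phi_L)^{1/2}$ and $\frac12r\partial_r=V+\bar V$.

We use the following case of a theorem of Conlon and Deruelle \cite[Corollary B]{CDe}, rescaled to our normalisation. For each K\"ahler cone metric $g_0$ on $\CC^n$ whose radial field is a multiple of the Euler field, there is a unique complete expanding gradient K\"ahler-Ricci soliton $g$ on $\CC^n$ with $X=\frac12r\partial_r$ and $g-g_0-2\Ric(g_0)=O(r^{-4})$, with derivatives.

Let $g_L$ be the soliton associated with $\Phi_L$. By uniqueness, it is invariant under the standard torus. Its potential $f$ is proper and has the origin as its only critical point, so $\inf w=\Delta f(0)=2b$.

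The soliton equation says that $\varphi_L:=2f+2\log\det(g_L)_{i\bar j}$ is a K\"ahler potential for $g_L$. Since $f=|X|^2+R$ and $\log\det(g_L)_{i\bar j}=O(\log r)$, for each fixed $L$ we have
\begin{equation}\label{eq; growth}
\varphi_L=(1+o(1))\,\Phi_L\quad\text{at infinity in }\CC^2.
\end{equation}
Also $\db f=\db(V\varphi_L)$, and $V\varphi_L$ is real by invariance, so $f-V\varphi_L$ is constant. After adding a constant to $\varphi_L$, we therefore have $\cE(\varphi_L)=0$, where
\begin{equation*}
\cE(\varphi):=\log\det(\varphi_{i\bar j})+V\varphi-\tfrac12\varphi+2\log L.
\end{equation*}
On $(\CC^*)^2$, introduce the variables
\begin{equation*}
t=\log|xy|^2,\qquad\sigma=\frac1{2L}\log\left|\frac xy\right|^2.
\end{equation*}
An invariant K\"ahler potential is a convex function of $(t,\sigma)$. Denoting its Hessian in these variables by $\varphi''$, we have
\begin{equation*}
\cE(\varphi)=\log\det\varphi''+b\,\partial_t\varphi-\tfrac12\varphi-t,
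\end{equation*}
which does not involve $L$. Moreover,
\begin{equation*}
\Phi_L=e^{t/2b}\Psi_L(\sigma),\qquad\Psi_L=\left(1+e^{2L(\sigma-1)}+e^{-2L(\sigma+1)}\right)^{1/2b}.
\end{equation*}

Let $p$ and $\hat p$ be the solutions of \eqref{eq; ode} for $S_b$ and $Z_{b/2}$ respectively. For $|\sigma|<\ell$, let
\begin{equation*}
q_\ell(\sigma)=2\log\left(\frac{\pi^2}{\ell^2}\sec^2\frac{\pi\sigma}{2\ell}\right),\qquad\text{so that }q_\ell''=e^{q_\ell/2}.
\end{equation*}
Then $\cE(p(t)+q_\ell(\sigma))=0$. This solution is the product of $S_b$ with a hyperbolic collar.

\begin{prop}\label{prop; collapse}
As $L\to\infty$, we have $\varphi_L\to p(t)+q_1(\sigma)$ in $C^2_{\rm loc}(\RR\times(-1,1))$.
\end{prop}
\begin{proof}
We use the following comparison principle. Let $\varphi$ be a smooth K\"ahler potential. At an interior minimum of $\varphi_L-\varphi$ we have $\varphi_L-\varphi\geq2\cE(\varphi)$, and at an interior maximum the opposite inequality holds.

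\smallskip
\emph{Step 1: a global lower bound.} For a constant $K$, put
\begin{equation*}
\underline\varphi=p(t-K)+\hat p(\log|x|^2-L-K)+4\log L-2K.
\end{equation*}
On $\{x\neq0\}$, the functions $x$ and $xy$ are holomorphic coordinates, so $\underline\varphi$ is a smooth K\"ahler potential there. Since $\log|x|^2=t/2+L\sigma$, equation \eqref{eq; ode} gives $\cE(\underline\varphi)=0$.

Both $e^{t/2b}$ and $(|x|^2e^{-L})^{1/b}$ are at most $\Phi_L$. By \eqref{eq; ode}, we can therefore fix $K=K(b)$ so that $\underline\varphi-\frac12\Phi_L$ is bounded above for each $L$. Also $\underline\varphi\to-\infty$ as $x\to0$, locally uniformly in $y$. By \eqref{eq; growth}, $\varphi_L-\underline\varphi$ attains its minimum in $\{x\neq0\}$. Hence
\begin{equation}\label{eq; sub}
\varphi_L\geq\underline\varphi.
\end{equation}
The same bound holds with $x$ and $y$ exchanged.

\smallskip
\emph{Step 2: barriers on strips.} Let $\gamma(t)=\log(1+e^{-t})$, and for small $\delta>0$ set
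\begin{equation*}
\varphi^\pm=p(t\pm\delta)\pm\delta\gamma(t)+q_{1\mp2\delta}(\sigma).
\end{equation*}
We have $\gamma>0$, $\gamma'<0$ and $0<\gamma''\leq e^{-|t|}\leq c\,p''(t\pm\delta)$. So $\varphi^\pm$ are strictly convex, and
\begin{equation*}
\cE(\varphi^\pm)=\pm\delta+\log\left(1\pm\frac{\delta\gamma''}{p''(t\pm\delta)}\right)\pm b\delta\gamma'\mp\tfrac12\delta\gamma.
\end{equation*}
Thus $\cE(\varphi^+)\leq c\delta$ and $\cE(\varphi^-)\geq-c\delta$, with $c$ depending only on $b$. For fixed $L$, the set $\{|\sigma|\leq2,\ t\leq0\}$ is bounded in $\CC^2$, so $\varphi_L$ is bounded on it.

Consider first the strip $|\sigma|<1-2\delta$, and take $L$ so large that $\Psi_L\leq e^{\delta/4b}$ there. Then $\varphi_L-\varphi^+\to-\infty$ at the two edges because of $q_{1-2\delta}$, as $t\to-\infty$ because of $\gamma$, and as $t\to+\infty$ by \eqref{eq; growth}. The maximum is therefore interior, and $\varphi_L\leq\varphi^++2c\delta$.

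Now consider the closed strip $|\sigma|\leq1+\delta$. As $\Psi_L\geq1$, the same reasoning shows that $\varphi_L-\varphi^-\to+\infty$ as $t\to\pm\infty$. Take $L$ so large that $L\delta-K\geq b$. Since $\hat p$ is increasing, \eqref{eq; sub} gives on the edge $\sigma=1+\delta$
\begin{equation*}
\varphi_L-\varphi^-\geq\left[\hat p(t/2+b)-p(t-\delta)+\delta\gamma(t)\right]+4\log L-c_\delta,
\end{equation*}
with $c_\delta$ independent of $L$. The bracket does not depend on $L$. It tends to $+\infty$ as $t\to+\infty$, since $\hat p(t/2+b)\sim e^{1+t/2b}$. It also does so as $t\to-\infty$, since $\hat p$ is then logarithmic and $\gamma$ is linear. So it is bounded below, and $\varphi_L\geq\varphi^-$ on this edge for large $L$. The other edge is symmetric. By comparison, $\varphi_L\geq\varphi^--2c\delta$ on the whole strip.

Letting $L\to\infty$ and then $\delta\to0$, we obtain locally uniform convergence.

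\smallskip
\emph{Step 3: regularity.} By convexity, the gradients also converge locally uniformly. Hence
\begin{equation*}
\det\varphi_L''=\exp\left(t+\tfrac12\varphi_L-b\,\partial_t\varphi_L\right)
\end{equation*}
is locally bounded between positive constants independent of $L$. The limit is strictly convex, so around each point $\varphi_L$ has a section whose size is controlled independently of $L$. On such a section, two-sided bounds on the determinant give an interior $C^{1,\alpha}$ bound \cite{Caf91}. The determinant is then bounded in $C^\alpha$, which gives an interior $C^{2,\alpha}$ bound \cite{Caf90}. The result follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Tensors of low energy}
The next proposition completes the proof of Theorem \ref{thm; B}.

\begin{prop}
For $0<b<1$, we have $\lambda_1(g_L)\to b$ as $L\to\infty$.
\end{prop}
\begin{proof}
Theorem \ref{thm; A} gives $\lambda_1(g_L)\geq b$. Fix $\delta>0$ with $b+4\delta<\min\{1,2b\}$. We show that $\lambda_1(g_L)<b+4\delta$ for all large $L$.

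Let $\mathcal V^q$ be the space of $T^{1,0}$-valued $(0,q)$-forms in $L^2_f$ that transform under the torus in the same way as $d\bar x\wedge d\bar y$. On these spaces, $T=b$. The operator $D$ is essentially self-adjoint \cite{Che} and commutes with the torus action.

\smallskip
\emph{Step 1: $D$ has no kernel in $\mathcal V^2$.} By \eqref{eq; dual}, an element of the kernel corresponds to a holomorphic tensor $(A\,dx+B\,dy)\otimes(dx\wedge dy)$ on $\CC^2$ that transforms like $dx\wedge dy$. Then $A\,dx+B\,dy$ is torus invariant. Its Taylor expansion shows that it vanishes.

\smallskip
\emph{Step 2: $D$ has an approximate kernel in $\mathcal V^2$.} For a real function $\psi\in C^\infty_c(\RR\times(-1,1))$, let $\zeta\in\mathcal V^2$ correspond to
\begin{equation*}
\eta=\psi(t,\sigma)\left(\frac{dx}x-\frac{dy}y\right)\otimes(dx\wedge dy).
\end{equation*}
Write $\varphi^{ij}$ for the inverse of $\varphi_L''$. Then $|\db\psi|^2=\varphi^{ij}\psi_i\psi_j$ and $|dx/x-dy/y|^2=4L^2\varphi^{\sigma\sigma}$. The measure $|dx\wedge dy|^2d\mu_{g_L}$ is a multiple of Lebesgue measure, so it pushes forward to a multiple of $e^tdt\,d\sigma$. By \eqref{eq; dual},
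\begin{equation*}
\frac{\|D\zeta\|^2}{\|\zeta\|^2}=\frac{\int\varphi^{ij}\psi_i\psi_j\,\varphi^{\sigma\sigma}e^{t-b\partial_t\varphi_L}\,dt\,d\sigma}{\int\psi^2\,\varphi^{\sigma\sigma}e^{t-b\partial_t\varphi_L}\,dt\,d\sigma}.
\end{equation*}
Take $\psi=\psi_1(t)\psi_2(\sigma)$. By Proposition \ref{prop; collapse} and \eqref{eq; ode}, this quotient converges, as $L\to\infty$, to
\begin{equation*}
\frac{\int(\psi_1')^2e^{-p/2}dt}{\int\psi_1^2\,e^{t-bp'}dt}+\frac{\int(\psi_2')^2(q_1'')^{-2}d\sigma}{\int\psi_2^2\,(q_1'')^{-1}d\sigma}.
\end{equation*}
Choose $\psi_1=\chi(t/N)$, with $\chi$ as in Subsection \ref{sub; products}. Choose $\psi_2$ equal to $1$ on $|\sigma|\leq1-1/N$, with $|\psi_2'|\leq2N$. Recall that $p$ is bounded below and that $(q_1'')^{-1}=O((1-|\sigma|)^2)$. So the two numerators are $O(N^{-1})$ and $O(N^{-3})$, while the denominators stay bounded away from zero. Fixing $N$ large, we get $\|D\zeta\|^2<\delta\|\zeta\|^2$ for all large $L$.

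\smallskip
\emph{Step 3: passing to degree one.} Let $E$ be the spectral projection of $D^2$ for the interval $[0,\delta]$. It preserves each $\mathcal V^q$ and commutes with $D$. By Step 2, $E\zeta\neq0$. By Step 1, the form $H':=DE\zeta\in\mathcal V^1$ is non-zero. It lies in the range of $E$, so $\|DH'\|^2\leq\delta\|H'\|^2$.

Approximate $H'$ in the graph norm of $D$ by smooth compactly supported forms, and project these to $\mathcal V^1$ by averaging over the torus. This produces a smooth compactly supported $H\in\mathcal V^1$ with $\|DH\|^2<2\delta\|H\|^2$. By Proposition \ref{prop; anti},
\begin{equation*}
Q_f(H)<(b+4\delta)\|H\|^2.
\end{equation*}

\smallskip
\emph{Step 4: symmetrising.} Applying \eqref{eq; hardy} and Lemma \ref{lem; potential}(i), both with $\beta=1$, gives
\begin{equation*}
\|\nabla H_a\|^2\geq\min\{1,2b\}\|H_a\|^2\geq(b+4\delta)\|H_a\|^2.
\end{equation*}
Then \eqref{eq; split} forces $Q_f(H_s)<(b+4\delta)\|H_s\|^2$. In particular $H_s\neq0$, and the real symmetric tensor $H_s+\overline{H_s}$ has Rayleigh quotient less than $b+4\delta$.
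\end{proof}

\end{document}
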